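\documentclass[aps,prd,nofootinbib,floatfix,amsmath,amssymb]{revtex4}
\usepackage{slashed}
\begin{document}

\title{The $\Phi^0\to WW$ decay of the Littlest Higgs model beyond the linearized theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the decay of the heavy neutral scalar $\Phi^0$ of the Littlest Higgs model into two $W$ bosons. This mode has been regarded as loop induced, with a branching ratio of order $10^{-3}$ for symmetry breaking scales 2 TeV $<f<$ 4 TeV. We obtain the tree-level coupling exactly in $v/f$. It is nonzero whenever the triplet has a vacuum expectation value, and it gives $\Gamma(WW)=2(m_H/m_{\Phi^0})^4\,\Gamma(HH)$ at leading order. We then derive the complete one-loop contribution of the $t$, $T$ and $b$ quarks at the same order in $v/f$. The term responsible for the value $10^{-3}$ cancels against $\Phi^0$--$H$ mixing. Finally, we show that soft $W$ exchange generates an amplitude equal in size to $g^2(m_H^2-m_Z^2)/(16\pi m_Wm_{\Phi^0})$ times the $HH$ amplitude, which decreases more slowly with the mass than the tree-level term. Over the above interval the tree-level branching ratio falls from $3\times10^{-5}$ to $2\times10^{-6}$. At our benchmark point the quark loops reduce it further.
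\end{abstract}

\maketitle

\section{Introduction}

Searches for heavy spin-0 resonances at the LHC rely strongly on diboson final states. The relative size of the $WW$, $ZZ$ and $HH$ modes would reveal the electroweak representation of such a particle. The Littlest Higgs model (LTHM)~\cite{LH,Han} is a predictive example. It contains a complex scalar triplet whose interactions are tied to those of the Higgs doublet by a global symmetry, broken at a scale $f$ that data place in the multi-TeV range~\cite{Reuter}.

The tree-level decays of the neutral CP-even triplet state $\Phi^0$ were studied in Ref.~\cite{Han2}. In the linearized theory of Ref.~\cite{Han} it couples to $HH$ and $ZZ$, while two contributions to the $\Phi^0WW$ vertex cancel. The same leading-order cancellation is known in the type-II seesaw model~\cite{FP}, where what remains depends on free quartic couplings. That model has been renormalized at one loop and applied to the 125 GeV boson in Refs.~\cite{Aoki,Aiko}.

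The closest work to ours is that of Aranda, Cort\'es-Maldonado, Montejo-Montejo, Ram\'irez-Zavaleta and Tututi~\cite{Aranda}, later extended to the pseudoscalar~\cite{Aranda2}. They calculated $\Phi^0\to WW$ from the top--bottom triangle, removing its divergence with a counterterm. They found a branching ratio of order $10^{-3}$ for 2 TeV $<f<$ 4 TeV and up to about ten LHC events. We know of no later calculation of this decay in the LTHM.

The objective of this paper is to determine the amplitude without linearizing the model. With $M\equiv m_{\Phi^0}$, our result is
\begin{equation}\label{main}
\mathcal R\equiv\frac{\Gamma(\Phi^0\to WW)}{2\,\Gamma(\Phi^0\to HH)}
=\frac{m_H^4}{M^4}\Big(|1+\delta_q+\delta_W|^2+2|\delta_T|^2\Big),
\qquad
\delta_W=\frac{g^2}{16\pi}\Big(1-\frac{m_Z^2}{m_H^2}\Big)\frac{M}{m_W}.
\end{equation}
The 1 is the tree-level term. The quantities $\delta_q$ and $\delta_T$, given in Eq.~(\ref{deltas}), are the third-generation quark corrections for longitudinal and transverse $W$ bosons. The term $\delta_W$ is the entire part of the bosonic one-loop correction that grows as a power of $f/v$. We do not calculate the bosonic and light-fermion corrections that lack this enhancement, nor QCD corrections.

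Section~\ref{model} gives the neutral scalar sector to all orders in $v/f$. Section~\ref{decay} derives Eq.~(\ref{main}). Numerical values are discussed in Sec.~\ref{num}, and Sec.~\ref{concl} contains the conclusions.

\section{Model framework}\label{model}

We follow the conventions of Ref.~\cite{Han}. The LTHM is an $SU(5)/SO(5)$ sigma model with gauged $[SU(2)\otimes U(1)]^2$ and kinetic term $(f^2/8)\,\mathrm{tr}|D_\mu\Sigma|^2$, where
\begin{equation}
\Sigma=e^{i\Pi/f}\Sigma_0e^{i\Pi^T/f},\qquad
\Sigma_0=\begin{pmatrix}0&0&\mathbf 1\\0&1&0\\ \mathbf 1&0&0\end{pmatrix},\qquad
\Pi=\begin{pmatrix}0&h^\dagger/\sqrt2&\phi^\dagger\\ h/\sqrt2&0&h^*/\sqrt2\\ \phi&h^T/\sqrt2&0\end{pmatrix}.
\end{equation}
Here $h$ is the doublet and $\phi$ the triplet. The $SU(2)$ couplings obey $g=g_1s=g_2c$, with $s^2+c^2=1$.

Keep the CP-even neutral fields, $h^0=\mathsf h/\sqrt2$ and $\phi^0=-i\varphi/\sqrt2$, whose expectation values are $\langle\mathsf h\rangle=v$ and $\langle\varphi\rangle=\sqrt2v'$. Then $\Sigma_{14}=\Sigma_{41}=1$. On the indices $(2,3,5)$ the matrix $K^{-1}i\Pi K$, with $K=\mathrm{diag}(1,i,1)$, is real and antisymmetric. Hence this block of $\Sigma$ equals $K(2nn^T-1)K$ for a real unit vector $n=(n_2,n_3,n_5)$. We use the coordinates
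\begin{equation}
q_1=1-2n_2^2,\qquad q_2=1-2n_5^2,\qquad
q_{1,2}=\frac{\mathsf h^2}{2f^2}\pm\frac{\sqrt2\,\varphi}{f}+\dots,
\end{equation}
and define
\begin{equation}
\epsilon=q_1+q_2,\qquad x=\frac{q_1-q_2}{\epsilon},\qquad w=1-\Sigma_{25}^2=q_1+q_2-q_1q_2 .
\end{equation}
In the vacuum $\epsilon\simeq v^2/f^2$ and $x\simeq4v'f/v^2$, with $|x|<1$. The kinetic term is $f^2(\partial n)^2=\frac12G_{ab}\,\partial q_a\partial q_b$, where
\begin{equation}\label{metric}
G=\frac{f^2}{4}\left[\frac{dq_1^2}{1-q_1}+\frac{dq_2^2}{1-q_2}+\frac{d\epsilon^2}{\epsilon}\right].
\end{equation}

The gauge-invariant bilinears in $\Sigma$ and $\Sigma^*$ are the squared norms of the blocks of $\Sigma$. By unitarity only the three diagonal blocks are independent, so the general bilinear potential is
\begin{equation}\label{pot}
V=f^4\left[\kappa_1q_1^2+\kappa_2q_2^2+\kappa_0(1-\epsilon)^2\right].
\end{equation}
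This contains the quadratically divergent Coleman--Weinberg terms to all orders in the fields. The gauge terms are bilinear, and the top term is proportional to $\alpha^2+\beta^2=\lambda_1^2f^2(1-q_2^2)$, see Eq.~(\ref{mass}). Its expansion gives the potential of Ref.~\cite{Han}, with $\mu^2=4\kappa_0f^2$ and
\begin{equation}\label{Mphi}
M^2\simeq\frac{2m_H^2}{\epsilon\,(1-x^2)} .
\end{equation}

The squared mass matrix of $(W_1^\pm,W_2^\pm)$ and its lighter eigenvalue are
\begin{equation}\label{mW}
\frac{f^2}{4}\begin{pmatrix}g_1^2&-g_1g_2\Sigma_{25}\\-g_1g_2\Sigma_{25}&g_2^2\end{pmatrix},\qquad
m_W^2=\frac{g^2f^2}{8s^2c^2}\left(1-\sqrt{1-4s^2c^2w}\right).
\end{equation}
Thus $m_W$ depends on the scalars only through $w$. The quarks are charged under $SU(2)_1$. The light eigenvector gives their coupling to the $W$ as $\bar g^2=g^2[1-c^2(c^2-s^2)\epsilon+O(\epsilon^2)]$.

The top Yukawa term is $\lambda_1f\chi_iN_iu_3'^c+\lambda_2f\tilde t\tilde t'^c$, with $\chi_i=(b_3,t_3,\tilde t)$ and $N_i=\epsilon_{ijk}\Sigma_{j4}\Sigma_{k5}$. After removing phases, the mass matrix with rows $(t_3,\tilde t)$ is
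\begin{equation}\label{mass}
\mathsf M=\begin{pmatrix}\alpha&0\\ \beta&\lambda_2f\end{pmatrix},\qquad
\alpha^2=\lambda_1^2f^2\epsilon\,(1-q_2),\qquad \beta^2=\lambda_1^2f^2(1-w).
\end{equation}
Equations~(\ref{mW}) and (\ref{mass}) reproduce the $O(v^2/f^2)$ corrections to $m_W$ and $m_t$ in Eqs.~(18) and (26) of Ref.~\cite{Han}.

Let $u_i$, $i=t,T$, be the $t_3$ components of the left-handed mass eigenstates, and put $\omega_i=u_i^2m_i^2$ and $\eta=\lambda_1^2/\lambda_2^2$. At leading order
\begin{equation}\label{weights}
\omega_t=m_t^2,\qquad \omega_T=\eta\,m_t^2,\qquad \alpha^2=\epsilon\beta^2=(1+\eta)m_t^2 .
\end{equation}
We neglect $m_b$ and mixing between generations.

\section{The study of the $\Phi^0\to WW$ decay}\label{decay}

We expand in $\epsilon$ at fixed $x$, $s$ and $\eta$, away from accidental degeneracies and thresholds among the heavy particles. Let $\mathcal M_L$ and $\mathcal M_T$ be the amplitudes for two longitudinal and for two parallel transverse polarizations. At leading order in the phase space,
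\begin{equation}
\Gamma(WW)=\frac{|\mathcal M_L|^2+2|\mathcal M_T|^2}{16\pi M},\qquad
\Gamma(HH)=\frac{|\mathcal M_{HH}|^2}{32\pi M}.
\end{equation}
Since $\Gamma(ZZ)=\Gamma(HH)$ at leading order~\cite{Han2,Aranda}, the branching ratio is $\mathcal R\times\mathrm{BR}(HH+ZZ)\le\mathcal R$.

\subsubsection{Tree-level decay}

At the vacuum point of the $(q_1,q_2)$ plane consider the constant vectors
\begin{equation}
R=(q_1,\,q_2),\qquad Q=(1-q_1,\,q_2-1).
\end{equation}
Subscripts $R$ and $Q$ denote components or derivatives along them. With $\nu=1-2q_1q_2/\epsilon$, substitution gives
\begin{equation}\label{geom}
G_{RQ}=0,\quad G_{RR}=\frac{f^2\epsilon\,\nu}{4(1-w)},\quad G_{QQ}=\frac{f^2\nu}{2},\quad
w_Q=0,\quad w_R=\epsilon\nu,\quad Q+xR=\nu\,(1,-1).
\end{equation}
The two directions are orthogonal, and $Q$ has no $WW$ vertex. The last relation implies, for any function $F$,
\begin{equation}\label{ident}
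F_{RQ}-F_Q+x\,(F_{RR}-F_R)=\nu\,\mathsf LF,\qquad
\mathsf L=(q_1\partial_1+q_2\partial_2-1)(\partial_1-\partial_2).
\end{equation}
The operator $\mathsf L$ annihilates every function of $\epsilon$ and every homogeneous quadratic polynomial. Hence $\mathsf LV=0$, and at the minimum
\begin{equation}
V_{RQ}=-x\,V_{RR}.
\end{equation}

Write $H=\hat R\cos\vartheta+\hat Q\sin\vartheta$ and $\Phi^0=\hat Q\cos\vartheta-\hat R\sin\vartheta$ in terms of unit vectors. Expressing the Hessian through its eigenvalues, we obtain the exact relations
\begin{equation}\label{exact}
\frac{g_{\Phi WW}}{g_{HWW}}=-\tan\vartheta,\qquad
(M^2-m_H^2)\tan\vartheta=x\sqrt{\frac{\epsilon}{2(1-w)}}\,\left(m_H^2+M^2\tan^2\vartheta\right).
\end{equation}
The coupling therefore vanishes only for $x=0$. For small $\epsilon$ we have $g_{HWW}=2m_W^2/v$, and so
\begin{equation}\label{tree}
g_{\Phi WW}=-\sqrt2\,g^2v'\,\frac{m_H^2}{M^2},\qquad
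\mathcal M_L=-\frac{x\,m_H^2}{\sqrt2f},\qquad \mathcal M_T=O(\epsilon^2f).
\end{equation}
This does not depend on how the $\mu^2$ term is completed nonlinearly. Another completion changes $\mathsf LV$ only through terms of order $\mu^2f^2q^3$ in $V$. These contribute $O(\epsilon^3f^4)$, whereas $V_{RR}$ is of order $\epsilon^2f^4$.

The $HH$ amplitude follows from $V\supset\frac12M^2\varphi^2-\frac12A\,\varphi\,\mathsf h^2$. The minimum lies at $\varphi=xv^2/(2\sqrt2f)$, which fixes
\begin{equation}\label{A}
\mathcal M_{HH}=A=\frac{xM^2}{\sqrt2f}.
\end{equation}
Equations~(\ref{tree}) and (\ref{A}) give $\mathcal R=(m_H/M)^4$.

\subsubsection{One-loop quark contribution}

Let $\mathcal N=N_c/16\pi^2$ and $\bar y=1-y$. The subtracted Passarino--Veltman functions~\cite{PV} are
\begin{equation}
\{B_0,B_1\}(p^2;m_a,m_b)=\int_0^1dy\,\{1,-y\}\ln\frac{\Lambda^2}{\bar ym_a^2+ym_b^2-y\bar yp^2-i0},
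\end{equation}
and we write $\delta B_0(p^2)=B_0(p^2)-B_0(0)$. Quark loops require the gauge-invariant counterterm $|D_\mu N|^2$. We define $\Lambda$ as the scale at which its $\overline{\rm MS}$ coefficient vanishes. From now on $q_1,q_2$ denote the one-loop minimum, and $m_H$, $m_W$, $M$ are pole masses.

In unitary gauge, CP allows only the two CP-even scalars in the $s$ channel. Write their self-energy as $\Pi_{AB}$ and put $\Xi_{AB}=V_{AB}+\Pi_{AB}$. Then
\begin{equation}\label{master}
\mathcal M=\frac{Z_W}{\sqrt{G_{QQ}}}\left[\Gamma_Q+\Gamma_R\,\frac{\Xi_{RQ}(M^2)}{M^2G_{RR}-\Xi_{RR}(M^2)}\right].
\end{equation}
Here $\Gamma_{R,Q}$ are the proper $WW$ vertices contracted with the polarizations $e_1,e_2$, and $Z_W$ is the $W$ residue. The $\Phi^0$ residue and loop-induced $W$--$W_H$ mixing only multiply the tree amplitude by $1+O(\mathcal N\epsilon)$. At tree level $\Gamma_Q=0$, and Eqs.~(\ref{mW}) and (\ref{geom}) give
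\begin{equation}\label{GR}
\frac{\Gamma_R}{G_{RR}}=\frac{g^2(1-w)}{\sqrt{1-4s^2c^2w}}\;e_1\!\cdot e_2
=\bar g^2\left[1-s^2\epsilon+O(\epsilon^2)\right]e_1\!\cdot e_2 .
\end{equation}

\emph{The mixing.} We need $\Xi_{RQ}$ through order $\epsilon^2f^4$. Let $V_1$ be the one-loop potential. The minimum and pole conditions are $(V+V_1)_{R,Q}=0$ and $\Xi_{RR}(m_H^2)=m_H^2G_{RR}$. Applying Eq.~(\ref{ident}) to $V+V_1$ gives
\begin{equation}\label{Xi0}
\Xi_{RQ}(M^2)=-x\,m_H^2G_{RR}+\nu\,\mathsf LV_1+x\,\delta\Pi_{RR}(m_H^2)+\delta\Pi_{RQ}(M^2),
\end{equation}
where $\delta\Pi(p^2)=\Pi(p^2)-\Pi(0)$.

The potential is $V_1=-\mathcal N\sum_im_i^4[\ln(m_i^2/\Lambda^2)-\frac32]$. It depends on
\begin{equation}
\sigma_1=m_t^2+m_T^2=f^2[\lambda_1^2(1-q_2^2)+\lambda_2^2],\qquad
\sigma_2=m_t^2m_T^2=\lambda_1^2\lambda_2^2f^4\epsilon\,(1-q_2),
\end{equation}
and has the expansion
\begin{equation}
V_1=-\mathcal N\left[\sigma_1^2\Big(\ln\frac{\sigma_1}{\Lambda^2}-\frac32\Big)-2\sigma_2\Big(\ln\frac{\sigma_1}{\Lambda^2}-1\Big)
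+\frac{\sigma_2^2}{\sigma_1^2}\Big(\ln\frac{\sigma_2}{\sigma_1^2}+\frac12\Big)+O(\sigma_2^3\ln\sigma_2)\right].
\end{equation}
In the variables $(\epsilon,q_2)$ one has $\partial_1-\partial_2=-\partial/\partial q_2$. The lowest terms that $\mathsf L$ does not annihilate are
\[
-2\mathcal N\left[m_t^2\lambda_1^2f^2q_2^2+q_2\,m_t^4(L_T-1)\right],\qquad L_T=\ln(m_T^2/m_t^2),
\]
in which $m_t^2\propto\epsilon$. Using $q_2=\epsilon(1-x)/2$ we find the finite result
\begin{equation}\label{LV}
\mathsf LV_1=2\mathcal Nm_t^4\left[L_T-2+(1+\eta)(1-x)\right].
\end{equation}

The momentum-dependent terms involve only the first derivatives of $\mathsf M$:
\begin{equation}\label{derivs}
(\ln\alpha)_Q=\frac{1-x}{2},\qquad (\ln\beta)_Q=0,\qquad
(\ln\alpha)_R=\frac{1-q_2}{2}+O(\epsilon^2),\qquad (\ln\beta)_R=-\frac\epsilon2+O(\epsilon^2).
\end{equation}
In the mass basis $(\alpha\partial_\alpha\mathsf M)_{ji}=u_ju_im_i$ and $(\beta\partial_\beta\mathsf M)_{ji}=(\tau_j/u_j)u_im_i$, where $\tau_T=-\tau_t=\tau\equiv\beta^2/(m_T^2-m_t^2)$. For real couplings $Y$ and $Y'$, the quark bubble is, up to a constant,
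\[
2\mathcal N\sum_{ij}\left[Y_{ij}Y'_{ij}(m_i^2+m_j^2-p^2)+2Y_{ij}Y'_{ji}m_im_j\right]B_0(p^2;m_i,m_j).
\]
For the two couplings above this gives $\delta\Pi_{\alpha\alpha}=4\mathcal N\Omega$ and $\delta\Pi_{\alpha\beta}=4\mathcal N\tau(\Omega_T-\Omega_t)$, with
\begin{align}
\Omega_j(p^2)&=\sum_i\omega_i\left[p^2B_1(p^2;m_j,m_i)+2m_j^2\,\delta B_0(p^2;m_j,m_i)\right],\nonumber\\
\Omega(p^2)&=\sum_ju_j^2\,\Omega_j=p^2\mathcal B(p^2)+2\sum_{ij}\omega_i\omega_j\,\delta B_0(p^2;m_j,m_i),\nonumber\\
\mathcal B(p^2)&=\sum_{ij}\omega_iu_j^2B_1(p^2;m_j,m_i).
\end{align}
To the required order, therefore,
\begin{equation}\label{dPi}
\delta\Pi_{RR}(m_H^2)=\mathcal N\,\Omega(m_H^2),\qquad
\delta\Pi_{RQ}(M^2)=\mathcal N(1-x)\big[(1-q_2)\,\Omega-\epsilon\tau\,(\Omega_T-\Omega_t)\big]_{p^2=M^2}.
\end{equation}

\emph{The triangle.} The $W$ couples to left-handed quarks, so one of the two up-type lines carries a mass insertion. The two choices contribute equally, apart from Levi-Civita terms that cancel. With $W$ momenta $k_1,k_2$ and $p=\ell-k_2$,
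\begin{equation}
\Gamma_Q=-\mathcal N\bar g^2(1-x)\sum_{ij}\omega_iu_j^2\,I_{ij},\qquad
I_{ij}=\left\langle\tfrac14\mathrm{tr}[\slashed e_1\slashed p\,\slashed e_2\slashed\ell]\right\rangle_{ij},
\end{equation}
where
\[
\langle X\rangle_{ij}=\int\frac{d^d\ell}{i\pi^2}\,\frac{X}{\ell^2\,[(\ell+k_1)^2-m_i^2]\,[p^2-m_j^2]} .
\]
Take the $\Phi^0$ rest frame with $\mathbf k_1$ along the third axis. For longitudinal polarizations,
\begin{equation}\label{trace}
\frac{m_W^2}{4}\mathrm{tr}[\slashed e_1\slashed p\,\slashed e_2\slashed\ell]
=\frac14\mathrm{tr}[\slashed k_1\slashed p\,\slashed k_2\slashed\ell]-2m_W^2(p^0\ell^0+p^3\ell^3),\qquad
\frac14\mathrm{tr}[\slashed k_1\slashed p\,\slashed k_2\slashed\ell]=\ell^2\,k_1\!\cdot p-p^2\,k_1\!\cdot\ell .
\end{equation}
Define the finite integrals $E_{ij}=\langle2k_1\!\cdot\ell\rangle_{ij}$ and $J_{ij}=\langle p^0\ell^0+p^3\ell^3\rangle_{ij}$. Cancelling denominators gives, exactly,
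\begin{equation}\label{IL}
m_W^2I^L_{ij}=\tfrac12M^2B_1(M^2;m_j,m_i)-m_W^2B_1(m_W^2;0,m_i)-\tfrac12m_j^2E_{ij}-2m_W^2J_{ij}.
\end{equation}

\emph{The sum.} Loop corrections to $\Gamma_R$ and $\Xi_{RR}$ multiply the tree-level mixing, so they are needed only at leading order in $\epsilon$. By Eqs.~(\ref{derivs}) and (\ref{IL}), they rescale the longitudinal $\Gamma_R$ and the denominator of Eq.~(\ref{master}) by the same factor $1-\mathcal N\mathcal B(M^2)/G_{RR}$, and they drop out. Thus
\begin{align}\label{sum}
\mathcal M_L=\frac{Z_W\bar g^2}{2m_W^2\sqrt{G_{QQ}}}\Bigg\{&\Big[1+\frac{m_H^2-2m_W^2}{M^2}-s^2\epsilon\Big]\Xi_{RQ}(M^2)-\mathcal N(1-x)M^2\mathcal B(M^2)\nonumber\\
&+\mathcal N(1-x)\Big[\sum_{ij}\omega_i\omega_jE_{ij}+2m_W^2\sum_i\omega_i\big(B_1(m_W^2;0,m_i)+2J_{it}\big)\Big]\Bigg\}.
\end{align}
The last term of the first line is the leading part of the triangle. It is of order $m_t^2M^2$, and by itself it would give a branching ratio that does not fall with $f$. By Eq.~(\ref{dPi}), $\Xi_{RQ}$ contains the same term with the opposite sign. The two cancel, including their absorptive parts.

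\emph{The integrals.} What remains is of order $v^4$ and can be evaluated at leading power. Put $z=M^2/m_T^2+i0$, $r_{W,H}=m_{W,H}^2/m_t^2$ and $L_\Phi=\ln(M^2/m_t^2)-i\pi$, and define
\begin{align}
F_0(z)&=-\int_0^1\!dy\,\ln(1-yz), & F_1(z)&=-\int_0^1\!dy\,\bar y\ln(1-yz),\nonumber\\
F_2(z)&=-\int_0^1\!dy\,\ln(1-y\bar yz), & F_3(z)&=\frac4z\arcsin^2\frac{\sqrt z}{2}.
\end{align}
The argument is $z$ when it is omitted. The two-point functions give
\begin{align}
\mathcal B_H&\equiv\frac{\mathcal B(m_H^2)}{m_t^2}=-\frac12\Big[\ln\frac{\Lambda^2}{m_t^2}+F_2(r_H)\Big]-\frac\eta2\Big[\ln\frac{\Lambda^2}{m_T^2}+\frac12\Big],\nonumber\\
\mathcal B_\Phi&\equiv\frac{\mathcal B(M^2)}{m_t^2}=-\frac12\Big[\ln\frac{\Lambda^2}{M^2}+2+i\pi\Big]-\frac\eta2\Big[\ln\frac{\Lambda^2}{m_T^2}+\frac12+2F_1\Big],\nonumber\\
\hat\Omega&\equiv\frac{\Omega_T(M^2)-\Omega_t(M^2)}{m_t^2m_T^2}
=(1+\eta)\,z\Big(\frac14+F_1\Big)-\frac z2\ln(-z)+(2-z)F_0+\eta\Big(2-\frac z2\Big)F_2 .
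\end{align}
For the pairs $tt$, $tT$ and $TT$, the function $\delta B_0(M^2)$ equals $2-L_\Phi$, $F_0$ and $F_2$, respectively.

For the three-point functions, introduce Feynman parameters with $y_1+y_2\le1$ and
\[
\mathcal D_{ij}=y_1m_i^2+y_2m_j^2-y_1y_2M^2-(1-y_1-y_2)(y_1+y_2)m_W^2 .
\]
At leading power,
\begin{equation}
E_{ij}=-M^2\!\int d^2y\,\frac{y_2}{\mathcal D_{ij}},\qquad
J_{ij}=\frac{M^2}{2}\!\int d^2y\,\frac{y_2\bar y_2-y_1^2}{\mathcal D_{ij}} .
\end{equation}
For $j=t$ the light masses matter only near $y_1=0$, so that $\mathcal D_{it}\simeq y_1(m_i^2-y_2M^2)+y_2(m_t^2-\bar y_2m_W^2)$. Integration over $y_1$ gives $M^2\int dy_1\,y_2/\mathcal D_{it}=\mathcal K_i(y_2)$, where
\begin{equation}
\mathcal K_t(y)=-L_\Phi-\ln\frac{\bar y}{1-\bar yr_W},\qquad
\mathcal K_T(y)=\frac{yz}{1-yz}\left[L_T+\ln\frac{\bar y\,(1-yz)}{y\,(1-\bar yr_W)}\right].
\end{equation}
We use the symmetry $y_1\leftrightarrow y_2$ of $\mathcal D_{tt}$ and write $\int$ for $\int_0^1dy$. Then
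\begin{gather}
E_{it}=-\int\mathcal K_i,\qquad E_{tT}=-F_0,\qquad E_{TT}=1-F_2-F_3,\nonumber\\
2J_{tt}=\int(1-2y)\mathcal K_t,\qquad 2J_{Tt}=\int\bar y\,\mathcal K_T-F_1 .
\end{gather}
The difference $B_1(m_W^2;0,m_i)-B_1(M^2;m_t,m_i)$ is $\int y\mathcal K_t$ for $i=t$ and $F_1$ for $i=T$. Adding $2J_{it}$ gives $\int\bar y\mathcal K_i$ in both cases.

Insert these results and Eqs.~(\ref{Mphi}), (\ref{weights}), (\ref{Xi0}), (\ref{LV}) and (\ref{dPi}) into Eq.~(\ref{sum}). With $\zeta_W=Z_Wg^2f^2\epsilon/(4m_W^2)$, the longitudinal amplitude becomes
\begin{equation}\label{ML}
\mathcal M_L=-\frac{m_H^2}{\sqrt2f}\left(x\,\zeta_W-\xi\,\mathcal E\right),\qquad
\xi=\frac{N_c\,m_t^4}{4\pi^2v^2m_H^2},
\end{equation}
where
\begin{align}\label{E}
\mathcal E={}&2(L_T-2)+x\left[r_H\mathcal B_H+2F_2(r_H)\right]+r_H\,\frac{x(1-x)-2s^2}{1+x}\,\mathcal B_\Phi\nonumber\\
&+(1-x)\Big[6+2\eta-2L_\Phi-\int(1-2r_W\bar y)(\mathcal K_t+\eta\mathcal K_T)\nonumber\\
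&\hspace{20mm}+3\eta F_0+\eta^2(1+F_2-F_3)-(1+\eta)\hat\Omega\Big].
\end{align}
Its whole dependence on $\Lambda$ is the term $-r_H(1+\eta)\frac{x-s^2}{1+x}\ln\Lambda^2$.

For transverse polarizations,
\[
I^T_{it}=\langle\ell_\perp^2\rangle_{it}-\frac{M^2}{2}\int d^2y\,\frac{y_1(1-2y_2)}{\mathcal D_{it}},
\]
where $\ell_\perp$ is the part of $\ell$ orthogonal to $k_1$ and $k_2$. The second expression in Eq.~(\ref{trace}) also equals $m_W^2(p^0\ell^0+p^3\ell^3)-k_1\!\cdot k_2\,\ell_\perp^2$. Hence $\langle\ell_\perp^2\rangle_{it}=-B_1(M^2;m_t,m_i)$ at leading power. This term again cancels the mixing, leaving
\begin{equation}\label{MT}
\mathcal M_T=\frac{m_H^2}{\sqrt2f}\,\xi\,r_W(1-x)\,\mathcal T,\qquad
\mathcal T=1+\int\mathcal K_t+\eta z\int\frac{\bar y\,(1-2y)}{1-yz}.
\end{equation}

\emph{The normalization.} Finally we need $\mathcal M_{HH}$ at one loop and leading order in $\epsilon$. At this order, terms linear in $\varphi$ enter $\mathsf M$ only through $\alpha\simeq\lambda_1\mathsf h\,[1+\varphi/(\sqrt2f)]$. The only $\varphi\mathsf{hh}$ loops that survive as $v\to0$ are therefore tadpoles and bubbles with $p^2=m_H^2$. The vertex is then the third derivative of $V+V_1$, which the minimum condition ties to $x$ as in Eq.~(\ref{A}). So $\mathcal M_{HH}=Z_HA$, with $Z_H=1+4\mathcal N\Omega'(m_H^2)/v^2$.

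The $W$ self-energy is
\[
\Pi_W(p^2)=\mathcal Ng^2\sum_iu_i^2\int y\,(m_i^2-2\bar yp^2)\ln\frac{\Lambda^2}{y\,(m_i^2-\bar yp^2)},
\]
and $\zeta_W=1+\Pi_W'(m_W^2)-\Pi_W(m_W^2)/m_W^2$. Both $\Lambda$ and the $T$ quark drop out of $\zeta_W/Z_H=1+\delta_Z$:
\begin{equation}
\delta_Z=\xi r_H\left[-\frac14-F_1(r_W)+r_W\!\int y\bar y\,\frac{1-2\bar yr_W}{1-\bar yr_W}+\frac12F_2(r_H)-\Big(2-\frac{r_H}2\Big)F_2'(r_H)\right].
\end{equation}
As a check, for $r_{W,H}\to0$ this gives $Z_H/\zeta_W=1+\frac73\mathcal Nm_t^2/v^2$, the known universal heavy-quark correction to Higgs widths~\cite{CFH}. The quark terms in Eq.~(\ref{main}) are thus
\begin{equation}\label{deltas}
\delta_q=\delta_Z-\frac{\xi}{x}\,\mathcal E,\qquad \delta_T=\xi\,r_W\,\frac{1-x}{x}\,\mathcal T .
\end{equation}
The amplitudes (\ref{ML}) and (\ref{MT}) remain valid at $x=0$, where the ratio $\mathcal R$ is not useful.

\subsubsection{One-loop bosonic contribution}

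All amplitudes found so far are of order $v^2/f$. We now obtain every bosonic one-loop term that is larger by a power of $f/v$. Orders of magnitude are understood up to logarithms.

We work in the 't~Hooft--Feynman gauge with tadpoles subtracted. The exact form of the equivalence theorem~\cite{CG,BS} replaces each longitudinal $W$ by the sum of two legs. One is a Goldstone boson, with a factor $1+O(g^2)$. The other is a vector with polarization $\tilde e=e_L-k/m_W=O(v/f)$. With our phases, $\mathcal M_L=-\mathcal M(G^+G^-)+\dots$. The $O(g^2)$ factors and the pole residues multiply the tree amplitude, so they contribute only at order $v^2/f$.

\emph{Selection of diagrams.} Expand the vertices in $v$, keeping the masses in the propagators. Let $k$ be the total power of $v$ supplied by the vertices and by $\tilde e$. The mass singularities of these on-shell integrals are logarithmic, so a diagram is at most of order $f(v/f)^k$. The centre of $SU(2)_L$ reverses the sign of the doublet, including $v$, and so $k$ is even. We need only $k=0$, for which the vertices are those of the unbroken theory and conserve hypercharge.

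Now $\Phi^0$ is a combination of fields of hypercharge $\pm1$, whereas $G^+G^-$ and $W^+W^-$ have hypercharge zero. Only two propagators violate hypercharge: $\langle\phi^0\phi^0\rangle$ by two units and $\langle h^0h^0\rangle$ by one. Every diagram must therefore contain the latter or its conjugate. It is half the difference of the $H$ and $G^0$ propagators,
\begin{equation}\label{hh}
\langle h^0h^0\rangle=\frac12\int_{m_Z^2}^{m_H^2}dm^2\,\frac{\partial}{\partial m^2}\,\frac{i}{p^2-m^2}.
\end{equation}
This costs a factor $v^2/f^2$, unless the derivative produces a power singularity as $v\to0$.

For a triangle the derivative gives $\int y_h/\mathcal D^2$, where $y_h$ is the Feynman parameter of this line and $\mathcal D$ is the usual denominator. Set $v=0$. The slope of $\mathcal D$ from the corner $y_h=1$ towards a neighbouring line $a$ is $m_a^2-p_a^2$, where $p_a$ is the external momentum between the two lines. If both slopes are nonzero, the integral is at most logarithmic at that corner. The factor $y_h$ then makes it at most logarithmic on $y_h=0$ as well. A slope vanishes in only two cases:
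\begin{enumerate}
\item The line meets a triplet at the $\Phi^0$ leg. This requires a $\phi\phi h$ vertex, which is absent for $k=0$.
\item The line meets another light boson at an outgoing leg. For $k=0$ this must be the gauge vertex $h^0G^\pm W^\mp$.
\end{enumerate}
A singular bubble needs the same gauge vertex together with a $\phi hhW$ vertex. The latter is absent, because the kinetic term with light gauge fields is even in $\Pi$.

If the outgoing leg is a transverse $W$, the gauge vertex is proportional to $e_T\cdot\ell_\perp$. Only integrals of $\ln\mathcal D$ then survive, and their derivatives are logarithmic. Hence $\mathcal M_T=O(v^2/f)$. For outgoing Goldstone bosons three triangles remain:
\begin{itemize}
\item[(a)] $\Phi^0\to\Phi^\pm W^\mp$, followed by exchange of $H$ or $G^0$ (two diagrams);
\item[(b)] $\Phi^0\to HH$ or $G^0G^0$, followed by exchange of a $W$.
\end{itemize}

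\emph{Evaluation.} Let $P=k_1+k_2$ and let $\ell$ be the momentum of the internal $W$. The vertices involving $H$ are
\begin{gather*}
\Phi^0HH:\ iA,\qquad \Phi^+\!\to G^+H:\ \frac{iA}{\sqrt2},\qquad \Phi^0\to\Phi^+W^-:\ \frac{ig}{\sqrt2}(2P-\ell)^\mu,\\
H\to G^+W^-:\ \frac{ig}{2}(2k_1+\ell)^\mu,\qquad HW^-\!\to G^-:\ -\frac{ig}{2}(2k_2-\ell)^\mu .
\end{gather*}
The $G^0$ diagrams have the opposite sign, as in Eq.~(\ref{hh}). Each of the three triangles has the prefactor $-g^2A/64\pi^2$. The numerators are $(2P-\ell)\cdot(2k_2-\ell)$ for (a) and $(2k_1+\ell)\cdot(2k_2-\ell)$ for (b).

Write the numerators in terms of inverse propagators. With $m$ the mass of the neutral scalar, the integrals reduce to
\[
\text{(a)}\quad 2M^2C_a+B_0(m_W^2;m_W,m),\qquad\quad
\text{(b)}\quad 2M^2C_b-2B_0(m_W^2;m_W,m),
\]
where $C_{a,b}$ are the scalar triangles. The omitted terms differ between $m=m_H$ and $m=m_Z$ only at order $v^2/f^2$. The bubbles cancel in the sum, and
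\begin{equation}\label{bos}
\mathcal M(G^+G^-)=-\frac{g^2AM^2}{32\pi^2}\int_{m_Z^2}^{m_H^2}dm^2\,\frac{\partial}{\partial m^2}\,(2C_a+C_b)+O(v^2/f).
\end{equation}

Give the $W$ the Feynman parameter $1-\rho$, and the two scalars $\rho y$ and $\rho\bar y$. With $\Delta=(1-\rho)^2m_W^2+\rho m^2$, the denominators are
\begin{equation}
\mathcal D_a=\Delta+\rho^2yM^2+\rho y\,O(v^2),\qquad \mathcal D_b=\Delta-\rho^2y\bar yM^2 .
\end{equation}
The last term of $\mathcal D_a$ includes the splitting $m_{\Phi^+}^2-M^2$. Its effect on $\partial C_a/\partial m^2$ is of order $v^2\int d\rho\,dy\,\rho^3y/\mathcal D_a^3=O(M^{-4})$, and it can be dropped. We evaluate $C_b$ for $M^2<0$ and continue analytically. Then
\begin{equation}
\frac{\partial C_a}{\partial m^2}=\frac1{M^2}\int_0^1\frac{d\rho}{\Delta}\,\psi_a(u),\qquad
\frac{\partial C_b}{\partial m^2}=-\frac1{M^2}\int_0^1\frac{d\rho}{\Delta}\,\psi_b(u),\qquad
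u^2=\frac{\rho^2|M^2|}{\Delta}.
\end{equation}
With $u=2\sinh\theta$, the two functions are
\begin{equation}
\psi_a=\int\frac{u^2\bar y}{(1+u^2y)^2}=1-\frac{\ln(1+u^2)}{u^2},\qquad
\psi_b=\int\frac{u^2}{(1+u^2y\bar y)^2}=2\tanh^2\theta+\frac{2\theta\sinh\theta}{\cosh^3\theta}.
\end{equation}
Their limits $\psi_a\to1$ and $\psi_b\to2$ cancel in $2C_a+C_b$, so there is no term of order $f$.

The deviations from these limits fall as $\ln u/u^2$. They are concentrated at $\rho\sim m_W/M$, where the $W$ is soft and $\Delta\simeq m_W^2$. Their integrals are
\begin{equation}
\int_0^\infty(\psi_a-1)\,du=-\pi,\qquad
\int_0^\infty(\psi_b-2)\,du=-4\left[\frac{\theta}{\cosh\theta}\right]_0^\infty=0 .
\end{equation}
It follows that $\partial(2C_a+C_b)/\partial m^2=-2\pi/(m_WM^3)+O(M^{-4})$. Equation~(\ref{bos}) then gives
\begin{equation}\label{soft}
\mathcal M_L^{\rm bosons}=-A\,\frac{g^2\,(m_H^2-m_Z^2)}{16\pi\,m_WM}+O\!\left(\frac{v^2}{16\pi^2f}\right).
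\end{equation}
Dividing by the tree amplitude $-Am_H^2/M^2$ yields $\delta_W$ and completes the derivation of Eq.~(\ref{main}).

The term (\ref{soft}) is linear in $|v|$, so no local vertex can generate it. Its factor $\pi$ has the same origin as in the known radiative mass splitting of heavy electroweak multiplets~\cite{MDM}. The derivation used only the gauge couplings, the cubic coupling and squared-mass splittings of order $v^2$. Equation~(\ref{soft}) therefore also holds for the heavy triplet of the type-II seesaw model, with $A$ its $HH$ amplitude.

\section{Numerical results}\label{num}

We take $v=246$ GeV, $m_H=125$ GeV, $m_t=173$ GeV, $m_W=80.4$ GeV and $m_Z=91.2$ GeV. To compare with Ref.~\cite{Aranda} we use its value $c=0.85$, together with $x=1/2$, which reproduces its masses and tree-level two-body widths. We also choose $\eta=1$ and $\Lambda=4\pi f$. Then $\xi=0.0720$, $z=0.348$ and $(F_0,F_1,F_2,F_3)=(0.199,\,0.064,\,0.060,\,1.030)$. Equation~(\ref{E}) becomes
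\begin{equation}
\mathcal E=5.88+1.16\,\ln\frac{f^2}{(2\ {\rm TeV})^2}+1.53\,i .
\end{equation}
Table~\ref{tab} follows by substitution. Changing $\Lambda$ by a factor of two shifts $\delta_q$ by $0.03$.

\begin{table}[ht]
\caption{The terms of Eq.~(\ref{main}) at the benchmark point. In the last row $|1+\delta_q+\delta_W|$ is replaced by $1+|\delta_q|+|\delta_W|$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
$f$ (TeV) & 2 & 3 & 4\\ \hline
$M$ (TeV) & 1.66 & 2.49 & 3.32\\
$\mathcal R$, tree level & $3.2\times10^{-5}$ & $6.4\times10^{-6}$ & $2.0\times10^{-6}$\\
$\delta_q$ & $-0.87-0.22i$ & $-1.00-0.22i$ & $-1.10-0.22i$\\
$\delta_W$ & 0.08 & 0.12 & 0.16\\
$|\delta_T|$ & 0.06 & 0.07 & 0.08\\
$\mathcal R$, Eq.~(\ref{main}) & $3\times10^{-6}$ & $5\times10^{-7}$ & $1\times10^{-7}$\\
$\mathcal R$, moduli added & $1.3\times10^{-4}$ & $2.9\times10^{-5}$ & $1.1\times10^{-5}$
\end{tabular}
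\end{ruledtabular}
\end{table}

The quark loops are as large as the tree term, because they scale as $m_t^4/v^2$ while the tree term scales as $m_H^2$. At this point the two nearly cancel. The values from Eq.~(\ref{main}) are thus sensitive to the omitted bosonic and QCD corrections, and should be read as estimates. The suppression itself does not rely on this cancellation, as the last row shows. A branching ratio of $10^{-3}$ would require an amplitude 5.6 times the tree amplitude at $f=2$ TeV, and 22 times at $f=4$ TeV.

We can also account for the earlier value. If the mixing term is left out of Eq.~(\ref{sum}), the leading part of the triangle survives. Its absorptive part, which no counterterm can change, gives
\begin{equation}
\mathcal R=\left(\frac{\pi}{2}\,\xi\,r_H\,\frac{1-x}{x}\right)^2=3.5\times10^{-3}
\end{equation}
for every $f$. This corresponds to $\Gamma(WW)=0.010$ GeV at $f=2$ TeV. These are the orders of magnitude reported in Ref.~\cite{Aranda}, whose amplitude has no $\Phi^0$--$H$ mixing term.

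The soft-$W$ term exceeds the tree term for $M>20$ TeV. At one-loop accuracy in the amplitude, the limit of large $f$ is
\begin{equation}
\mathcal R\simeq\left[\frac{g^2(m_H^2-m_Z^2)}{16\pi m_WM}\right]^2=\left(\frac{0.77\ {\rm GeV}}{M}\right)^2 .
\end{equation}
For $x\neq0$ this involves no parameter of the model other than $M$.

\subsection{Expected number of events}

Reference~\cite{Aranda} quotes a production cross section of 3.37 fb for $f=2$ TeV at $\sqrt s=14$ TeV. We have not recalculated it. Taken at face value, it gives $1.0\times10^4$ scalars in 3000 fb$^{-1}$. The three values of $\mathcal R$ in the first column of Table~\ref{tab} then correspond to 0.3, 0.03 and 1.3 decays into $WW$, before any branching fractions of the $W$ or selection cuts. The previous estimate was about ten.

\section{Conclusions}\label{concl}

The $\Phi^0\to WW$ decay of the LTHM occurs at tree level. Its coupling is given exactly by Eq.~(\ref{exact}), and at leading order its width is $(m_H/m_{\Phi^0})^4$ times the sum of the $HH$ and $ZZ$ widths. The $t$, $T$ and $b$ loops contribute at the same order in $v/f$, because the larger term of the triangle cancels against $\Phi^0$--$H$ mixing. The bosonic loops likewise have no term of order $f$, but soft $W$ exchange gives a term linear in $v$ that dominates for a very heavy triplet.

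Through one loop, the branching ratio therefore vanishes as $f\to\infty$. For 2 TeV $<f<$ 4 TeV the contributions calculated here place it well below $10^{-3}$, which leaves the channel unobservable at the LHC. Where the tree and quark terms cancel, a precise value would require the remaining bosonic terms of order $v^2/f$ and the QCD corrections.

\begin{thebibliography}{99}
\bibitem{LH} N. Arkani-Hamed, A. G. Cohen, E. Katz, and A. E. Nelson, JHEP \textbf{07}, 034 (2002), arXiv:hep-ph/0206021.
\bibitem{Han} T. Han, H. E. Logan, B. McElrath, and L.-T. Wang, Phys. Rev. D \textbf{67}, 095004 (2003), arXiv:hep-ph/0301040.
\bibitem{Reuter} J. Reuter and M. Tonini, JHEP \textbf{02}, 077 (2013), arXiv:1212.5930.
\bibitem{Han2} T. Han, H. E. Logan, B. Mukhopadhyaya, and R. Srikanth, Phys. Rev. D \textbf{72}, 053007 (2005), arXiv:hep-ph/0505260.
\bibitem{FP} P. Fileviez P\'erez, T. Han, G. Huang, T. Li, and K. Wang, Phys. Rev. D \textbf{78}, 015018 (2008), arXiv:0805.3536.
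\bibitem{Aoki} M. Aoki, S. Kanemura, M. Kikuchi, and K. Yagyu, Phys. Rev. D \textbf{87}, 015012 (2013), arXiv:1211.6029.
\bibitem{Aiko} M. Aiko, S. Kanemura, M. Kikuchi, K. Sakurai, S. Taniguchi, and K. Yagyu, arXiv:2601.15983.
\bibitem{Aranda} J. I. Aranda, I. Cort\'es-Maldonado, S. Montejo-Montejo, F. Ram\'irez-Zavaleta, and E. S. Tututi, arXiv:1701.04952.
\bibitem{Aranda2} J. I. Aranda, E. Cruz-Albaro, D. Espinosa-G\'omez, J. Monta\~no, F. Ram\'irez-Zavaleta, and E. S. Tututi, arXiv:1703.07893.
\bibitem{PV} G. Passarino and M. Veltman, Nucl. Phys. B \textbf{160}, 151 (1979).
\bibitem{CFH} M. S. Chanowitz, M. A. Furman, and I. Hinchliffe, Nucl. Phys. B \textbf{153}, 402 (1979); B. A. Kniehl and M. Spira, Z. Phys. C \textbf{69}, 77 (1995).
\bibitem{CG} M. S. Chanowitz and M. K. Gaillard, Nucl. Phys. B \textbf{261}, 379 (1985).
\bibitem{BS} J. Bagger and C. Schmidt, Phys. Rev. D \textbf{41}, 264 (1990).
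\bibitem{MDM} M. Cirelli, N. Fornengo, and A. Strumia, Nucl. Phys. B \textbf{753}, 178 (2006).
\end{thebibliography}

\end{document}
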